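\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Twisted Jacquet modules of Speh representations]{On the multiplicity one conjecture for twisted Jacquet modules of Speh representations of $\GL_8$}
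\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta$ be a supercuspidal representation of $\GL_4$ over a $p$-adic field. The twisted Jacquet module of the associated Speh representation of $\GL_8$ is a representation of $\GL_4$ of infinite length. We prove that every irreducible representation occurs at most once as a quotient of it, as conjectured by Nadimpalli, Narayanan and Sheth following a suggestion of Prasad. By matching orbital integrals, we identify its Whittaker module, over the Bernstein center, with that of the theta lift of $\delta|_{\GSp_4}$. This also determines its supercuspidal quotients.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, let $\psi$ be a nontrivial additive character of $F$, and let $\nu=|\det|$. Let $\delta$ be an irreducible supercuspidal representation of $\GL_n(F)$ with central character $\omega$. The representation $\delta\nu^{-1/2}\times\delta\nu^{1/2}$ of $\GL_{2n}(F)$ has length two. Its unique irreducible subrepresentation $S(\delta)$ is the Speh representation attached to $\delta$. Let $N\cong M_n(F)$ be the unipotent radical of the parabolic subgroup of type $(n,n)$, and let $\psi_N=\psi\circ\tr$. The twisted Jacquet module
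$$W(\delta)=S(\delta)_{N,\psi_N}$$
is a smooth representation of the diagonally embedded $\GL_n(F)$.

The problem of decomposing such modules, and their analogues over division algebras and finite fields, goes back to Prasad (\cite{Pra01}, see also \cite[Section 3]{Pra25}). When $n=2$, $W(\delta)$ is one-dimensional; for the quaternionic analogue, see \cite{GT10, NS23}. When $n=3$, Nadimpalli, Narayanan and Sheth (\cite{NNS26}) recently proved that $W(\delta)\cong\delta^\vee\otimes(\omega\circ\det)$. They observed that $W(\delta)$ has infinite length when $n=4$, and they put forward the following expectation, which was also suggested by Prasad.

\begin{conj}[{\cite[Section 1]{NNS26}}]\label{conj}
Assume that $n=4$ and $\omega=1$. Then, for every irreducible representation $\tau$ of $\GL_4(F)$,
$$\dim\Hom_{\GL_4(F)}(W(\delta),\tau)\leq 1.$$
\end{conj}

Related thesis work in progress is mentioned in \cite{NNS26}, but to our knowledge no proof has appeared. The conjecture is not a case of the usual multiplicity one theorems, since the subgroup $\GL_4\ltimes N$ is not spherical in $\GL_8\times\GL_4$.

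From now on $n=4$. We explain the conjecture through the dual pair $(\GSp_4,\GSO_6)$, where $\GSO_6=(\GL_4\times\GL_1)/\{(t,t^{-2})\}$. Let $\Omega$ be its Weil representation. Restricting $\delta$ to $\GSp_4(F)$, we form the theta lift
$$\Theta(\delta)=(\Omega\otimes\delta)_{\Sp_4(F)},$$
which is a representation of $\GL_4(F)$ (see Section \ref{sec:identity}). For a smooth representation $\Pi$ of $\GL_4(F)$, let $\Wh(\Pi)$ be its space of Whittaker coinvariants. It is a module over the Bernstein center of $\GL_4(F)$. We prove the following.

\begin{thm}\label{main}
Let $\delta$ be any irreducible supercuspidal representation of $\GL_4(F)$, with central character $\omega$. Put $m(\tau)=\dim\Hom_{\GL_4(F)}(W(\delta),\tau)$.
\begin{enumerate}
\item (Theorem \ref{thm:one}). We have $m(\tau)\leq1$ for every irreducible $\tau$. In particular, Conjecture \ref{conj} is true.
\item (Theorem \ref{thm:wh}). We have $\Wh(W(\delta))\cong\Wh(\Theta(\delta))$ as modules over the Bernstein center.
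\item (Theorem \ref{thm:cusp}). Let $\tau$ be supercuspidal. If $\tau\boxtimes\omega$ is the theta lift of a representation $\sigma$ of $\GSp_4(F)$, then
$$m(\tau)=\dim\Hom_{\GSp_4(F)}(\delta,\sigma),$$
and otherwise $m(\tau)=0$. When $\omega=1$, we have $m(\tau)=1$ if and only if the $L$-parameter $\phi_\tau$ is symplectic and $\epsilon(\frac12,\wedge^2\phi_\delta\otimes\phi_\tau)=1$.
\end{enumerate}
\end{thm}

\begin{rmk}\
\begin{enumerate}
\item The main step is Theorem \ref{main}(2). We map one space of test functions to both $W(\delta)$ and $\Theta(\delta)$, and we show that the two images have the same orbital integrals on an open stratum. The other strata do not contribute to the Whittaker modules. This is in the spirit of Jacquet's relative trace formula and of the unfolding in \cite{SV17}.
\item Our use of the mirabolic subgroup in Section \ref{sec:mir} follows the approach of \cite[Section 2]{NNS26} for $n=3$.
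\item The local Gross--Prasad conjecture, proved in \cite{Wal12}, is used only for the last sentence of Theorem \ref{main}(3).
\end{enumerate}
\end{rmk}

The paper is arranged as follows. In Section \ref{sec:model}, we realize $S(\delta)$ through symplectic forms. In Section \ref{sec:mir}, we restrict $W(\delta)$ to the mirabolic subgroup. Section \ref{sec:identity} contains the identity of orbital integrals and the proof of Theorem \ref{main}(2). In Section \ref{sec:unique}, we prove two uniqueness results for $\delta$. The rest of Theorem \ref{main} is proved in Section \ref{sec:proof}.

\section{A model of the Speh representation}\label{sec:model}

In this section, we fix notation and construct a map onto $S(\delta)$ from functions on symplectic forms.

We identify algebraic groups with their $F$-points, and we write $S=S(\delta)$, $W=W(\delta)$, $\Theta=\Theta(\delta)$. The symbol $\ind$ denotes unnormalized compact induction. The Haar measure on $F$ is self-dual for $\psi$.

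Let $E=F^4$, with basis $\ep_1,\dots,\ep_4$ and dual basis $e_1,\dots,e_4$. Put
$$G=\GL(E),\qquad E'=\langle\ep_2,\ep_3,\ep_4\rangle,\qquad E''=\langle\ep_3,\ep_4\rangle.$$
We write $w\otimes e$ for the map $x\mapsto e(x)w$. Identify $\GL_8$ with $\GL(E\oplus E)$, and put $x^{(1)}=(x,0)$ and $x^{(2)}=(0,x)$. An element $n\in N=\mathrm{End}(E)$ acts by $(y,x)\mapsto(y+nx,x)$. Hence it acts on covectors by $n^{-1}(\alpha,\beta)=(\alpha,\beta+\alpha n)$.

Let $H=\GL_4$ be the group on which $\delta$ is defined. Let $U\subset H$ be the upper unipotent subgroup, with $\psi_U(u)=\psi(u_{12}+u_{23}+u_{34})$. Put $\delta_1=\delta\nu^{3/2}$. Fix a nonzero $v_0\in(\delta_1^\vee)^*$ with $\delta_1(u)v_0=\psi_U(u)v_0$. Let $\CG$ be the space of smooth functions $\Phi$ on $H$, compactly supported modulo $U$, with $\Phi(hu)=\psi_U(u)^{-1}\Phi(h)$. The group $H$ acts on $\CG$ by left translation, and
$$p:\CG\to\delta_1,\qquad p(\Phi)=\int_{H/U}\Phi(h)\delta_1(h)v_0\,dh$$
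is an equivariant surjection.

A \emph{frame} is a pair $(\xi,\ell)$, where $\xi=(\xi_1,\dots,\xi_4)$ consists of independent covectors on $E\oplus E$, and $\ell=(\ell_1,\dots,\ell_4)$ is a basis of $L=\bigcap_i\ker\xi_i$. The group $H$ acts on the right on both row vectors $\xi$ and $\ell$. Let $\mathcal B$ be the set of nondegenerate bivectors $\Pi\in\bigwedge^2(E\oplus E)$. We use the contraction $\iota_e(a\wedge b)=e(a)b-e(b)a$. For $\tilde f\in C_c^\infty(\mathcal B)$, define
$$R\tilde f(\xi,\ell)=\int_{\iota_{\xi_i}\Pi=\ell_i\ (1\le i\le4)}\tilde f(\Pi)\,d\Pi,\qquad
T\tilde f(\xi,\ell)=\int_U R\tilde f(\xi,\ell u)\psi_U(u)\,du.$$
The first integral is over a coset of $\bigwedge^2L$, with the measure given by the basis $\ell_i\wedge\ell_j$. The function $h\mapsto T\tilde f(\xi,\ell h)$ lies in $\CG$, and we let $s_{\tilde f}(\xi,\ell)\in\delta_1$ be its image under $p$. Then $s=s_{\tilde f}$ satisfies
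\begin{equation}\label{section}
s(\xi u,\ell h)=\psi_U(u)\,\delta_1(h)^{-1}s(\xi,\ell),\qquad u\in U,\ h\in H.
\end{equation}
The map $\tilde f\mapsto s_{\tilde f}$ is $\GL_8$-equivariant for the action $(gs)(\xi,\ell)=s(g^{-1}\xi,g^{-1}\ell)$.

\begin{lem}\label{lem:model}
The image of $\tilde f\mapsto s_{\tilde f}$ is isomorphic to $S$. Restriction to the frames with $\xi_1=(0,e_1)$ identifies it with the space of smooth functions on these frames which satisfy \eqref{section} and have compact support modulo $U\times H$.
\end{lem}

\begin{proof}
We have $s_{\tilde f}=t_{\tilde f}v_0$, where
$$t_{\tilde f}(\xi,\ell)=\int_H R\tilde f(\xi,\ell h)\delta_1(h)\,dh\in\delta_1\otimes\delta_1^\vee.$$
Since $R\tilde f(\xi h,\ell h)=|\det h|^{-3}R\tilde f(\xi,\ell)$, the function $t_{\tilde f}$ lies in the unnormalized induction of $\delta_1\boxtimes\delta_1\nu^{-3}$. This induced representation is $\delta\nu^{-1/2}\times\delta\nu^{1/2}$. Every element of $C_c^\infty(H)$ has the form $h\mapsto R\tilde f(\xi,\ell h)$, so $\tilde f\mapsto s_{\tilde f}$ is nonzero. An irreducible generic representation has no symplectic model (\cite{HR90}). Hence the functions $t_{\tilde f}$ do not span the whole induced representation, whose irreducible quotient is generic. So they span $S$.

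By \cite[Theorem 3.5]{Zel80}, the only nonzero derivative of $S$ of positive order is $S^{(4)}=\delta\nu^{-1/2}$. Thus the restriction of $S$ to the mirabolic subgroup is $(\Phi^+)^3\Psi^+(\delta\nu^{-1/2})$, in the notation of \cite{BZ77}. This is the space in the statement. As $S^{(4)}$ is irreducible, evaluation at a frame is a nonzero multiple of the map $S\to S^{(4)}$, and the second assertion follows.
\end{proof}

\section{Restriction to the mirabolic subgroup}\label{sec:mir}

In this section, we compute the pieces of $W$ which are needed later. We use the standard calculus of equivariant $\ell$-sheaves (\cite{BZ76}, \cite[Section 5]{BZ77}). Twisted coinvariants under a unipotent group are exact. If the group acts on each stalk by a character, they are given by restriction to the locus where this is the prescribed character. If the group is transitive on the base, integration identifies them with the coinvariants of one stalk under the stabilizer.

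Let $P\subset G$ be the stabilizer of $e_1$. Then $P=\GL(E')\ltimes V$, where $V=\{1+v\otimes e_1:v\in E'\}$. Let $P'=\GL(E'')\ltimes V'$ be the stabilizer of $e_2|_{E'}$ in $\GL(E')$, where $V'=\{1+w\otimes e_2:w\in E''\}$. Let $P''$ be the stabilizer of $e_3|_{E''}$ in $\GL(E'')$, and put $B=P''V'V$. The functor $\Wh$ is taken with respect to the maximal unipotent subgroup $U_G\subset B$ and the character $u\mapsto\psi(\sum_ie_{i+1}(u\ep_i))$.

Put
$$\xi^0=((0,e_1),(e_1,0),(e_2,0),(e_3,0)),\qquad k=\ep_4^{(1)}.$$
The corresponding subspace is $L^0=Fk\oplus E'$, where we identify $x\in E'$ with $x^{(2)}$. Let $\ell^0=(\ep_4,\ep_3,\ep_2,k)$, and use this basis to identify $\GL(L^0)$ with $H$. We decompose $N=N_0\oplus A\oplus N_1$, where
$$N_0=E\otimes e_1,\quad A=\ep_4\otimes\langle e_2,e_3,e_4\rangle,\quad N_1=\langle\ep_1,\ep_2,\ep_3\rangle\otimes\langle e_2,e_3,e_4\rangle.$$
The group $A$ acts on $L^0$ as the unipotent radical of the stabilizer of $Fk$. Put $\mathsf Y=(\delta_1)_{A,\psi_N}$, and define
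\begin{equation}\label{Lambda}
\Lambda:W\to\mathsf Y,\qquad\Lambda(s)=\int_{N_1}(ns)(\xi^0,\ell^0)\psi_N(n)^{-1}\,dn.
\end{equation}

Let $M$ be the twisted Jacquet module of $\delta$ for the unipotent radical $M_2(F)$ of type $(2,2)$ and the character $\psi\circ\tr$. It is a representation of $\GL_2$ with central character $\omega$. Let $r(W)$ be the normalized Jacquet module of $W$ for the stabilizer of $E''$. Let $W^{(2)}$ be the representation of $\GL(E'')$ obtained from $r(W)$ by taking Whittaker coinvariants for $\GL(E/E'')$. Finally, let $\Gamma_2$ be the Gelfand--Graev representation of $\GL_2$.

\begin{prop}\label{prop:mir}\
\begin{enumerate}
\item $W_V\cong\ind_{P'}^{\GL(E')}(M\nu^c)$ for some real number $c$, where $V'$ acts trivially on $M$.
\item There is an exact sequence $0\to\Gamma_2\to W^{(2)}\to W'\to0$, where $W'$ has central character $\omega$.
\item There is a $P$-submodule $W^\circ\subset W$ with $\Wh(W/W^\circ)=0$. The map $\Lambda$ is equivariant for an action of $B$ on $\mathsf Y$, and it induces an isomorphism $W^\circ\cong\ind_B^P\mathsf Y$.
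\item The Jacquet module of $M$ is isomorphic to $C_c^\infty(F^\times)$ as a representation of $\{\diag(a,1)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Lemma \ref{lem:model} and write $\xi_j=(\alpha_j,\beta_j)$. The element $w\otimes e_1\in N_0$ acts on the stalk at $\xi$ by $\psi(\alpha_2(w))$. So only the locus $\alpha_2=e_1$ contributes to $W$. Using $N$, we may take $\xi_2=(e_1,0)$. Then $1+v\otimes e_1\in V$ acts by $\psi(\alpha_3(v))$. There are three strata.

\emph{Stratum 1: $\alpha_3|_{E'}=0$.} This stratum gives $W_V$. The group $\GL(E')$ is transitive on the possible $\beta_3|_{E'}$, so we take $\xi_3=(0,e_2)$, with stabilizer $P'$. For $w\in E'$, the element $w\otimes e_2\in N$ acts by $\psi(\alpha_4(w))$. Hence $\alpha_4|_{E'}=e_2$, and using $N$ we take $\xi_4=(e_2,0)$. Then $L=E''\oplus E''$, and the stabilizer in $N$ acts on $L$ through $\mathrm{End}(E'')$. The group $V'$ fixes $\xi$ and acts trivially on $L$. This proves (1). The same computation with $\dim E=2$ and $L=0$, applied to the Kirillov model of $\delta$, proves (4).

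\emph{Stratum 2: $\alpha_3|_{E'}\neq0$ and $\alpha_4\in\langle e_1,\alpha_3\rangle$.} Take the coinvariants under $V$ for the character $\psi(e_2(v))$. Using $N$ and $U$, we may then take $\xi_3=(e_2,0)$ and $\xi_4=(0,\beta)$. For $w\in E''$, the element $w\otimes\beta\in N$ fixes $\xi$ and acts trivially on $L$, while $\psi_N(w\otimes\beta)=\psi(\beta(w))$. Hence $\beta|_{E''}=0$ and $L=E''\oplus E''$. Again $V'$ acts trivially.

A scalar $a\in\GL(E'')$ acts on the stalk by $\omega(a)|a|^6$. The quotient of $N$ by the stabilizer has coordinates $e_1n|_{E'}$ and $e_2n|_{E'}$, so the integration contributes $|a|^{-4}$. The normalization of $r(W)$ contributes $|a|^{-2}$. Thus this stratum gives a quotient $W'$ of $W^{(2)}$ with central character $\omega$.

\emph{Stratum 3: $e_1,\alpha_3,\alpha_4$ are independent.} This stratum is open, and we let $W^\circ$ be its contribution. The group $PN$ acts transitively on it. The stabilizer of $\xi^0U$ in $N$ is $N_0\oplus A$, and the stabilizer of its $N$-orbit in $P$ is $B$. Hence $\Lambda$ induces $W^\circ\cong\ind_B^P\mathsf Y$. The first two strata have no Whittaker coinvariants, by the above. This proves (3).

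The contribution of $W^\circ$ to $W^{(2)}$ is a twist of $\ind_{P''}^{\GL(E'')}\mathsf Y_{V'}$. Here $1+w\otimes e_2\in V'$ acts on $\mathsf Y$ through its action on $L^0$, multiplied by $\psi(e_3(w))$. In the basis $(k,\ep_4,\ep_3,\ep_2)$ of $L^0$, the groups $A$ and $V'$ generate all the positive root groups except the one in position $(2,3)$. The characters involved are nontrivial exactly in positions $(1,2)$ and $(3,4)$. The missing root group is the unipotent radical of $P''$. Its coinvariants on $\mathsf Y_{V'}$ vanish because $\delta$ is supercuspidal. Its twisted coinvariants are one-dimensional by the uniqueness of Whittaker models. So $\mathsf Y_{V'}$ is the Gelfand--Graev representation of $P''$, which proves (2).
\end{proof}

\section{An identity of orbital integrals}\label{sec:identity}

In this section, we prove Theorem \ref{main}(2).

\subsection{The Weil representation}

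For $\eta\in\bigwedge^3E'$, write $\eta=[\eta]\,\ep_2\wedge\ep_3\wedge\ep_4$. The Pfaffian on $\bigwedge^2E$ is given by
$$\Pf(\ep_1\wedge x+y)=[x\wedge y],\qquad x\in E',\ y\in{\textstyle\bigwedge^2}E'.$$
Let $J=\GSp_4\subset H$ be the similitude group of the symplectic form which pairs the coordinates $(1,2)$ and $(3,4)$. Let $\lambda$ be its similitude character, and put
$$\mathsf R=\{(g,j)\in G\times J:\det g=\lambda(j)\}.$$
The Weil representation $\Omega$ of $\mathsf R$ for $\psi^{-1}$ (\cite{Rob96}) acts on $C_c^\infty(\bigwedge^2E\times\bigwedge^2E)$. For $x=(x_1,\dots,x_4)\in E'^4$, put
$$\varphi^\flat(x)=\iint\varphi(\ep_1\wedge x_1+y,\ \ep_1\wedge x_3+y')\,\psi(-[x_2\wedge y]-[x_4\wedge y'])\,dy\,dy'.$$
With $t=\det g$ and $j\in\Sp_4$, the action is given by
\begin{gather*}
\Omega(g,\diag(1,t,1,t))\varphi(X,Y)=|t|^{-3}\varphi(g^{-1}X,g^{-1}Y),\\
(\Omega(1,j)\varphi)^\flat(x)=\varphi^\flat(xj).
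\end{gather*}
Then $\Theta=(\Omega\otimes\delta)_{\Sp_4}$ is a representation of $\mathsf R/\Sp_4=G$.

The group $P$ acts in the second model as follows. For $g\in\GL(E')$, the element $(g,j)$ sends $\varphi^\flat(x)$ to $|\det g|\varphi^\flat(g^{-1}xj)$. The element $1+v\otimes e_1$ multiplies $\varphi^\flat(x)$ by $\psi(-[v\wedge\mu(x)])$, where $\mu(x)=x_1\wedge x_2+x_3\wedge x_4$.

Let $\Omega^\circ$ consist of the $\varphi$ such that $\varphi^\flat$ is supported on the $x$ which span $E'$. Put $\Theta^\circ=(\Omega^\circ\otimes\delta)_{\Sp_4}$. Let $\pr:L^0\to E'$ be the projection, and let $x^0=\pr(\ell^0)$. The stabilizer of $x^0$ in $\Sp_4$ is $A_0=F\,\ep_4\otimes e_2\subset A$. Define
$$\Lambda':\Theta^\circ\to\mathsf Y,\qquad\Lambda'(\varphi\otimes v)=\int_{A_0\backslash\Sp_4}\varphi^\flat(x^0j)\,\delta(j)v\,dj.$$
The integrand is compactly supported.

\begin{lem}\label{lem:open}
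We have $\Wh(\Omega^\circ)=\Wh(\Omega)$, and hence $\Wh(\Theta^\circ)=\Wh(\Theta)$. The map $\Lambda'$ is equivariant for an action of $B$ on $\mathsf Y$, and it induces an isomorphism $\Theta^\circ\cong\ind_B^P\mathsf Y$.
\end{lem}

\begin{proof}
The Whittaker character of $V$ selects the locus $\mu(x)=\ep_4\wedge\ep_3$. If such an $x$ does not span $E'$, it spans $E''$, and $V'$ acts trivially there. This proves the first assertion.

On the $x$ which span $E'$, the map $\mu$ takes values in $\bigwedge^2E'\smallsetminus\{0\}$. Each fiber is a single $\Sp_4$-orbit by Witt's theorem. Hence $\Theta^\circ\cong\ind_{P'V}^P\delta_{A_0}$. Up to a character, $g\in P'$ acts on $\delta_{A_0}$ through an element $j\in J$ with $gx^0=x^0j$, and such a $j$ satisfies $jk=(\det g)k$.

The space $\delta_{A_0}$ is the space of sections of a sheaf on the dual of $A/A_0$. This dual is $E''$, where $v$ corresponds to the character $\ep_4\otimes e\mapsto\psi(e(v))$. The stalk at $0$ vanishes because $\delta$ is supercuspidal, and the stalk at $\ep_4$ is $\mathsf Y$. The group $P'$ acts on $E''\smallsetminus\{0\}$ by $v\mapsto gv/\det g$. This action is transitive, and the stabilizer of $\ep_4$ is $P''V'$. The lemma follows.
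\end{proof}

\subsection{A common space of test functions}

Write $\langle\,,\rangle$ for the symplectic form. Let $H^0\subset H$ be the open set of matrices whose first two columns satisfy $\langle h_1,h_2\rangle\ne0$. Put $d(t_1,t_2)=\diag(1,t_1,1,t_2)$ and $U'=U\cap\Sp_4$. The group $U'$ consists of the entries $u_{12}$ and $u_{34}$. The map $(j,t_1,t_2)\mapsto j\,d(t_1,t_2)$ identifies $(\Sp_4/U')\times(F^\times)^2$ with $H^0/U$. Let $\CG^0\subset\CG$ be the $J$-submodule of functions supported in $H^0$.

\begin{lem}\label{lem:onto}
We have $p(\CG^0)=\delta_1$.
\end{lem}

\begin{proof}
Let $P^\sharp\subset H$ be the stabilizer of the first basis vector $f_1$. By the theory of Kirillov models for supercuspidal representations (\cite{GK75, BZ76}), the vectors of $\delta_1$ are exactly the
$$v_\kappa=\int_{P^\sharp/U}\kappa(h)\delta_1(h)v_0\,dh,$$
where $\kappa$ runs over the Gelfand--Graev representation of $P^\sharp$. Suppose that $\kappa$ is supported in $H^0$. Averaging the measure $\kappa(h)\,dh$ on the left by a small open subgroup fixing $v_\kappa$ shows that $v_\kappa\in p(\CG^0)$.

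The transvection $z:x\mapsto x+c\langle f_1,x\rangle f_1$ multiplies $\kappa(h)$ by $\psi(c\langle f_1,h_2\rangle)$. Hence $z\kappa-\kappa$ is supported in $H^0$ for every $\kappa$. So these transvections act trivially on the $\Sp_4$-module $\delta_1/p(\CG^0)$. Their conjugates generate $\Sp_4$, and $\delta_1$ has no $\Sp_4$-invariant functional (\cite{HR90}). Therefore the quotient is zero.
\end{proof}

Define the $G$-module
$$\mathcal X=(\Omega\otimes\CG^0\otimes|\lambda|^{-3})_{\Sp_4}.$$
Since $\delta_1|_J=\delta|\lambda|^3$, the map $p$ induces a $G$-map $\mathsf b:\mathcal X\to\Theta$. It is surjective by Lemma \ref{lem:onto}.

Next we construct a $G$-map $\mathsf a:\mathcal X\to W$. Given $\varphi\in\Omega$, $\Phi\in\CG^0$ and nondegenerate $X,Y\in\bigwedge^2E$, put
\begin{equation}\label{f}
f(X,Y)=|\Pf X||\Pf Y|^3\int_{U'\backslash\Sp_4}\Omega(1,j)\varphi(X,Y)\ \Phi\big(j^{-1}d(\Pf X,\Pf Y)\big)\,dj.
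\end{equation}
The integrand is left $U'$-invariant, because $u\in U'$ acts on $\Omega$ by $\psi(-u_{12}\Pf X-u_{34}\Pf Y)$. The function $f$ is smooth and compactly supported on nondegenerate pairs, and it depends only on the class of $\varphi\otimes\Phi$ in $\mathcal X$.

Apply $(g,d(t,t))$ with $t=\det g$. The result is $f(g^{-1}X,g^{-1}Y)$ times four factors. These are $|t|^{-3}$ from $\Omega$, $|t|^{-3}$ from the twist, $|t|^2$ from the measure on $U'\backslash\Sp_4$, and $|t|^4$ from the Pfaffians. Their product is $1$, so \eqref{f} is $G$-equivariant.

The bivectors $n(Y^{(1)}+X^{(2)})$, with $n\in N$ and $X,Y$ nondegenerate, form an open subset of $\mathcal B$ on which $N$ acts freely. Choose $\tilde f$ supported in this subset such that
$$f(X,Y)=\int_N(n\tilde f)(Y^{(1)}+X^{(2)})\psi_N(n)^{-1}\,dn.$$
Its class in the $(N,\psi_N)$-coinvariants is uniquely determined by $f$. We let $\mathsf a(\varphi\otimes\Phi)$ be the class of $s_{\tilde f}$ in $W$.

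\subsection{Comparison of the two maps}

We identify $h\in H$ with the basis $\ell^0h$ of $L^0$. Call a basis $\ell$ \emph{generic} if $\pr(\ell_1),\pr(\ell_2),\pr(\ell_3)$ span $E'$. For $\Psi\in\CG$ and generic $\ell$, define the orbital integral
$$O_\ell(\Psi)=\int_A\Psi(n^{-1}\ell)\psi_N(n)^{-1}\,dn.$$
The integrand is compactly supported. Indeed, $\ell_1$, $\ell_1\wedge\ell_2$ and $\ell_1\wedge\ell_2\wedge\ell_3$ are bounded on the support of $\Psi$.

\begin{lem}\label{lem:density}
If $O_\ell(\Psi)=0$ for all generic $\ell$, then $\Psi$ is zero in $\CG_{A,\psi_N}$.
\end{lem}

\begin{proof}
Let $K\subset\GL(E')\subset\GL(L^0)$ be a compact open subgroup fixing $\Psi$. It preserves genericity, and the $K$-orbit of the character $\psi_N|_A$ is open. Thus, for every generic $\ell$, the Fourier transform of $n\mapsto\Psi(n^{-1}\ell)$ vanishes on one fixed neighborhood of $\psi_N|_A$. So there is a lattice $A_1\subset A$ with $\int_{A_1}\Psi(n^{-1}\ell)\psi_N(n)^{-1}dn=0$ for all generic $\ell$. By density, this holds for all $\ell$.
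\end{proof}

\begin{lem}\label{lem:compact}
The $\CG$-valued function $n\mapsto T(n\tilde f)(\xi^0,\cdot\,)$ is compactly supported on $N_1$.
\end{lem}

\begin{proof}
Put $\xi=n^{-1}\xi^0$, so that $\xi_{i+1}=(e_i,e_in)$. Let $1\le i\le3$, and let $w$ lie in the common kernel of $\xi_1,\dots,\xi_i$. The transvection $1+w\otimes\xi_i$ acts trivially on $L$ and multiplies $T\tilde f(\xi,\cdot\,)$ by $\psi(\xi_{i+1}(w))$. It fixes $\tilde f$ if $\xi_i$ is bounded and $w$ is small. Take $w=(-\sum_{l<i}e_l(nx)\ep_l,\ x)$ with $x\in E'$ small. Then $\xi_{i+1}(w)=e_i(nx)$. By induction on $i$, the rows $e_in$ are bounded on the support.
\end{proof}

\begin{prop}\label{prop:identity}
For suitable Haar measures, we have
$$\Lambda(\mathsf a(\varphi\otimes\Phi))=\Lambda'(\varphi\otimes p(\Phi)),\qquad\varphi\in\Omega^\circ,\ \Phi\in\CG^0.$$
\end{prop}

\begin{proof}
The two sides are the images under $p$ of
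$$\Psi_1=\int_{N_1}T(n\tilde f)(\xi^0,\cdot\,)\psi_N(n)^{-1}dn,\qquad
\Psi_2=\int_{A_0\backslash\Sp_4}\varphi^\flat(x^0j)\ j\Phi\,dj,$$
both viewed in $\CG_{A,\psi_N}$. The first is defined by Lemma \ref{lem:compact}. By Lemma \ref{lem:density}, it suffices to compare their orbital integrals. Using $A\times U$, we may assume that
$$\ell=(x_1,x_2,x_3,ck),$$
where $x_1,x_2,x_3$ is a basis of $E'$ and $c\in F^\times$. Put $D=[x_1\wedge x_2\wedge x_3]$, and let $x_i^*$ be the coordinates for the basis $(\ep_1,x_1,x_2,x_3)$ of $E$. We show that both orbital integrals are equal to
\begin{equation}\label{common}
\int f(X,Y)\,\psi\Big(e_3(w)+\frac{x_3^*(w')-x_2^*(m)-z_3}{r}\Big)\frac{|r|}{|c|^3}\,dw\,dw'\,dz_2\,dz_3.
\end{equation}
Here $w,w'\in E''$ and $z_2,z_3\in F$, and
\begin{equation}\label{XY}
\begin{gathered}
m=\ep_2+w,\qquad r=-x_3^*(m),\qquad z=\ep_1+z_2x_2+z_3x_3,\\
X=z\wedge x_1+r\,x_2\wedge x_3,\qquad Y=c\,\ep_3\wedge\ep_4-r^{-1}(\ep_1+w')\wedge m.
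\end{gathered}
\end{equation}
Note that $\Pf X=rD$ and $\Pf Y=-c/r$.

\textbf{The orbital integral of $\Psi_1$.}
For the moment, let $r$ be a free variable. The bivectors occurring in $T\tilde f(\xi^0,\ell)$ are
$$\Pi=c\,(\ep_3\wedge\ep_4)^{(1)}+\sum_{i=1}^3m_i^{(1)}\wedge x_i^{(2)}+(z\wedge x_1+r\,x_2\wedge x_3)^{(2)},$$
where $m_i\in E$ satisfy $e_1(m_2)=1$, $e_1(m_3)=0$ and $e_2(m_3)=1$. The measure is $|c|^{-3}dm_1dm_2dm_3dz_2dz_3dr$, and the character $\psi_U(u)$ becomes $\psi(e_1(m_1)+e_2(m_2)+e_3(m_3))$.

Write $m_3=m=\ep_2+w$ and $m_2=\ep_1+w'+tm$, with $t\in F$. For $r\ne0$, we have $\Pi=n_\Pi(Y^{(1)}+X^{(2)})$, with $X,Y$ given by the second line of \eqref{XY} and
$$n_\Pi z=m_1,\qquad n_\Pi x_1=0,\qquad n_\Pi x_2=m/r,\qquad n_\Pi x_3=-m_2/r.$$
Hence $\tr\,n_\Pi=e_1(m_1)+(x_2^*(m)-x_3^*(m_2)+z_3)/r$, and
\begin{equation}\label{phase}
\psi_U(u)\psi_N(n_\Pi)^{-1}=\psi\Big(t\Big(1+\frac{x_3^*(m)}r\Big)+e_3(w)+\frac{x_3^*(w')-x_2^*(m)-z_3}r\Big).
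\end{equation}

We take $\tilde f(\Pi)=\mathrm{vol}(\Gamma)^{-1}1_\Gamma(n_\Pi)\psi_N(n_\Pi)^{-1}f(X,Y)$, where $\Gamma$ is the sum of a lattice in $N_0$ and a lattice in $A\oplus N_1$. The orbital integral is an integral over $A\oplus N_1=\Hom(E',E)$ of a compactly supported function. We may therefore restrict it to the lattice
$$\Gamma_q=\{n:nx_i\in\varpi^{-q}\mathcal O_F^4\text{ for }i=1,2,3\}$$
with $q$ large, and exchange the order of integration. The expression \eqref{phase} does not involve $m_1$, so the integration over $m_1$ cancels the $N_0$-part of $\Gamma$. What remains is the integral of $|c|^{-3}f(X,Y)$ against \eqref{phase}, over the region $n_\Pi|_{E'}\in\Gamma_q$.

On the support of $f$, the variables $w,w',z_2,z_3,r,r^{-1}$ are bounded. So for large $q$, this region only restricts $t$ to a ball, whose radius tends to infinity with $q$. Fourier inversion in $t$ imposes $1+x_3^*(m)/r=0$, with Jacobian $|r|$. This gives \eqref{common}.

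\textbf{The orbital integral of $\Psi_2$.}
For a basis $\sigma$ of $L^0$, put $b(\sigma)=\sigma_1\wedge\sigma_2+\sigma_3\wedge\sigma_4$. For $n=\ep_4\otimes e\in A$, we have
$$b(n\ell^0)=\ep_4\wedge\ep_3+m\wedge k,\qquad m=\ep_2+w,\qquad w=e(\ep_3)\ep_4-e(\ep_4)\ep_3.$$
This identifies $A/A_0$ with $E''$, and $\psi_N(n)^{-1}=\psi(e_3(w))$. Thus
\begin{equation}\label{O2}
O_\ell(\Psi_2)=\int_{E''}\psi(e_3(w))\int_{b(\sigma)=\ep_4\wedge\ep_3+m\wedge k}\varphi^\flat(\pr\,\sigma)\,\Phi(\sigma^{-1}\ell)\,d\sigma\,dw,
\end{equation}
where the inner integral is over a torsor under $\Sp_4$. The integrand is compactly supported.

We may assume that $r=-x_3^*(m)\ne0$. Put $t_1=rD$, $t_2=-c/r$ and $x_3'=-m/r$. Then $x_3'\in x_3+\langle x_1,x_2\rangle$. There is a unique $x_4'\in\langle x_1,x_2\rangle$ such that
\begin{equation}\label{split}
\ep_4\wedge\ep_3=t_1^{-1}x_1\wedge x_2+t_2^{-1}x_3'\wedge x_4'.
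\end{equation}
Here the coefficient of $x_1\wedge x_2$ is found by taking the wedge product with $x_3'$. We have $(x_1,x_2,x_3',ck+x_4')=\ell u$, where $u\in U$ and $\psi_U(u)=\psi(-x_2^*(m)/r)$. By \eqref{split}, the basis $\sigma_0=\ell u\,d(t_1,t_2)^{-1}$ lies in the torsor. Hence the inner integral in \eqref{O2} is
$$\psi(-x_2^*(m)/r)\int_{\Sp_4}(\Omega(1,j)\varphi)^\flat(\pr\,\sigma_0)\ \Phi(j^{-1}d(t_1,t_2))\,dj.$$

We insert the definition of $\flat$, with $X=\ep_1\wedge x_1+y$ and $Y=\ep_1\wedge x_3'+y'$, and integrate first over $U'$. Fourier inversion imposes $\Pf X=t_1$ and $\Pf Y=t_2$, which are affine conditions on $y$ and $y'$. Their solutions are
$$y=(z_2x_2+z_3x_3)\wedge x_1+r\,x_2\wedge x_3,\qquad y'=c\,\ep_3\wedge\ep_4+w'\wedge x_3',$$
with the measures $|D|\,dz_2dz_3$ and $|r|^{-1}dw'$. So $X$ and $Y$ are as in \eqref{XY}. The remaining integration over $U'\backslash\Sp_4$ gives $|t_1|^{-1}|t_2|^{-3}f(X,Y)$ by \eqref{f}. The total weight is
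$$|D|\,|r|^{-1}\,|rD|^{-1}\,|r/c|^3=|r|\,|c|^{-3}.$$

Finally, the kernel of $\flat$ is $\psi(-[x_2\wedge y]/t_1-[x_4'\wedge y']/t_2)$. We have $[x_2\wedge y]/t_1=z_3/r$. Taking the wedge product of \eqref{split} with $x_4'$ and with $w'$ gives
$$x_4'\wedge\ep_3\wedge\ep_4=0,\qquad[w'\wedge x_3'\wedge x_4']/t_2=-x_3^*(w')/r.$$
Hence $[x_4'\wedge y']/t_2=-x_3^*(w')/r$, and \eqref{O2} is equal to \eqref{common}.

This completes the proof of Proposition \ref{prop:identity}.
\end{proof}

\begin{thm}\label{thm:wh}
We have $\Wh(W)\cong\Wh(\Theta)$ as modules over the Bernstein center of $G$.
\end{thm}

\begin{proof}
Define the $P$-module $\mathcal X^\circ$ as $\mathcal X$, with $\Omega^\circ$ in place of $\Omega$. By Lemmas \ref{lem:open} and \ref{lem:onto}, we have $\Wh(\mathcal X^\circ)=\Wh(\mathcal X)$, and $\mathsf b:\mathcal X^\circ\to\Theta^\circ$ is surjective. By Proposition \ref{prop:identity}, $\Lambda\mathsf a=\Lambda'\mathsf b$ on $\mathcal X^\circ$, and this map is onto $\mathsf Y$. Hence the actions of $B$ on $\mathsf Y$ in Proposition \ref{prop:mir}(3) and Lemma \ref{lem:open} agree. We obtain a $P$-isomorphism $\mathsf t:\Theta^\circ\to W^\circ$ with $\Lambda\mathsf t=\Lambda'$.

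Let $\zeta\in\mathcal X^\circ$. The element $\mathsf a\zeta-\mathsf{tb}\zeta$ of $W$ is killed by all $P$-translates of $\Lambda$. Average it against the inverse of the Whittaker character over a large compact subgroup of $U_G$. The average lies in $W^\circ$ because $\Wh(W/W^\circ)=0$, so it is zero. Therefore
$$\Wh(\mathsf a)=\Wh(\mathsf t)\circ\Wh(\mathsf b),$$
where $\Wh(\mathsf t):\Wh(\Theta)\to\Wh(W)$ is bijective. The maps $\Wh(\mathsf a)$ and $\Wh(\mathsf b)$ are linear over the Bernstein center, since $\mathsf a$ and $\mathsf b$ are $G$-maps. As $\Wh(\mathsf b)$ is surjective, $\Wh(\mathsf t)$ is linear over the Bernstein center as well.
\end{proof}

\section{Two uniqueness results}\label{sec:unique}

In this section, we prove similitude versions of uniqueness for the Gross--Prasad pairs $(\SO_6,\SO_5)$ and $(\SO_6,\SO_3)$; compare \cite{AGRS10, Pra01, Wal12}. We give proofs because $\omega$ is arbitrary and the restriction of $\delta$ to the spin similitude group may be reducible. The method is that of Gelfand and Kazhdan (\cite{GK75}), applied to the integrals of matrix coefficients in \cite{II10}.

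After a twist, we may assume that $\delta$ is unitary. Let $Z$ be the center of $J$. Let $\sigma$ be an irreducible tempered representation of $J$ with central character $\omega$, and put $\Pi=\delta\otimes\sigma^\vee$. Define
$$\mathcal L_\sigma(u,u')=\int_{J/Z}\langle\Pi(j)u,u'\rangle\,dj,\qquad u\in\Pi,\ u'\in\Pi^\vee.$$

\begin{lem}\label{lem:rank}
The bilinear form $\mathcal L_\sigma$ has rank at most one.
\end{lem}

\begin{proof}
Let $\Xi$ be the Harish-Chandra function of $H\times J$. It is integrable over $J/Z\cong\SO_5$. Indeed, on the chamber $|t_1|\le|t_2|\le1$ it is bounded by $|t_1|^{7/2}|t_2|^{3/2}$ up to logarithms, while the double cosets have volume comparable to $|t_1|^{-3}|t_2|^{-1}$. We also have $\int_K\Xi(jkj')\,dk=\Xi(j)\Xi(j')$ for a good maximal compact subgroup $K$ of volume one (\cite[Lemme II.1.3]{Wal03}). Hence
$$\mathcal F(g)=\iint_{(J/Z)^2}\langle\Pi(jgj')u,u'\rangle\,dj\,dj'$$
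converges almost everywhere to a locally integrable, $J$-bi-invariant function on $H\times J$. As a distribution, it is the relative character attached to the functionals $l=\mathcal L_\sigma(\cdot,u')$ and $l'=\mathcal L_\sigma(u,\cdot)$.

Let $h\mapsto h^*$ be the adjoint for the symplectic form. We claim that almost every $h\in H$ is $J$-conjugate to $h^*$. Write $M_4(F)=F\oplus V_5\oplus\mathfrak{so}(V_5)$, where $J$ acts through its quotient $\SO(V_5)$. Then $(a,v,T)^*=(a,v,-T)$. For almost all elements, $v$ is a cyclic vector for $T$. The map $T^iv\mapsto(-1)^iT^iv$, $0\le i\le4$, then lies in $\SO(V_5)$, fixes $v$ and conjugates $T$ to $-T$. This proves the claim.

It follows that $(h,j)\mapsto(h^*,j^*)$ preserves almost every $J$-double coset, so it preserves $\mathcal F$. Suppose that $l$ and $l'$ are nonzero, and consider the form $(f_1,f_2)\mapsto\mathcal F(f_1*f_2)$ on the Hecke algebra. Its left kernel is $\{f:l\circ\Pi(f)=0\}$, which determines $l$ up to a scalar. Its right kernel depends only on $l'$. The two kernels are exchanged by $*$. Fixing $l'$, we conclude that $l$ is unique up to a scalar.
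\end{proof}

\begin{prop}\label{prop:unique}\
\begin{enumerate}
\item If $\sigma$ is an irreducible supercuspidal representation of $J$, then $\dim\Hom_J(\delta,\sigma)\le1$.
\item If $\pi$ is an irreducible supercuspidal representation of $\GL_2$, then $\dim\Hom_{\GL_2}(M,\pi)\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\sigma$ and $\pi$ have central character $\omega$. The $\sigma$-isotypic part of $\delta$ is a semisimple direct summand. By Schur orthogonality, two orthogonal copies of $\sigma$ in it would give $\mathcal L_\sigma$ rank at least two. This proves (1).

For (2), write the $\pi$-isotypic summand of $M$ as $\pi\otimes M_0$. In suitable coordinates, the Siegel parabolic subgroup of $J$ has Levi subgroup $\{\diag(a,ca):a\in\GL_2,\ c\in F^\times\}$. Its unipotent radical consists of the traceless matrices in $M_2(F)$. The Jacquet module of $\delta$ is then the space of sections of a sheaf on the characters $x\mapsto\psi(t\,\tr\,x)$, $t\in F$. The stalk at $t=0$ vanishes, so this Jacquet module is $M\otimes C_c^\infty(F^\times)$.

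The nontrivial Weyl element sends $\pi\boxtimes\chi$ to $\pi\boxtimes\omega\chi^{-1}$. Choose a unitary $\chi$ such that $\chi^2\omega^{-1}$ is ramified. By \cite{Roc02}, parabolic induction identifies the corresponding Bernstein block of $J$, with central character $\omega$, with the category of $\C[z^{\pm1}]$-modules. Its irreducible objects are the representations $\sigma_z$ induced from $\pi\boxtimes\chi z^{\mathrm{val}}$. The component of $\delta$ in this block corresponds to $M_0\otimes\C[z^{\pm1}]$.

For $v'\in\delta^\vee$, and $w$ in the compact picture of $\sigma_z$, consider the $J$-map
$$\delta\to\sigma_z,\qquad v\mapsto\int_{J/Z}\langle\delta(j)v,v'\rangle\,\sigma_z(j)^{-1}w\,dj.$$
The integral is a finite sum. Hence it defines a $\C[z^{\pm1}]$-linear form on $M_0\otimes\C[z^{\pm1}]$. These forms have no common kernel, because the irreducible representations of $J$ separate the matrix coefficients of $\delta$, which are compactly supported modulo $Z$. If $\dim M_0\ge2$, two of these forms are independent at some $z$ with $|z|=1$. This contradicts Lemma \ref{lem:rank}.
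\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In this section, we prove the remaining parts of Theorem \ref{main}. We may assume that $\tau$ has central character $\omega^2$, since otherwise $m(\tau)=0$. We use the description of the Bernstein blocks of general linear groups in \cite{BK99}. Each block needed below is the category of modules over a Laurent polynomial ring or over an affine Hecke algebra $\CH$ of type $\GL_2$. The algebra $\CH$ contains $\C[x_1^{\pm1},x_2^{\pm1}]$, and restriction to this subalgebra corresponds to the Jacquet functor. It is free of rank four over its center, the symmetric Laurent polynomials. Hence, if $\mathfrak m$ is the maximal ideal of the center attached to an irreducible induced representation, then
\begin{equation}\label{matrix}
\CH/\mathfrak m\CH\cong M_2(\C).
\end{equation}

We also need the following facts on the theta correspondence for $(\GSp_4,\GSO_6)$, in the normalization of Gan and Takeda (\cite{GT11a, GT11b}).
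\begin{itemize}
\item[(T1)] Big theta lifts have finite length. The big theta lift of an irreducible supercuspidal representation of $\GSp_4$ is zero or irreducible. Distinct representations of $\GSp_4$ have distinct nonzero lifts.
\item[(T2)] If a non-supercuspidal $\sigma$ lifts to $\tau\boxtimes\omega$, then the cuspidal support of $\tau$ either contains a character of $\GL_1$, or has the form $\{\pi,\pi^\vee\omega\}$.
\item[(T3)] For supercuspidal $\tau$, the representation $\tau\boxtimes\omega$ is a theta lift if and only if $\phi_\tau$ is symplectic with similitude $\omega$. In that case it is the lift of the unique representation of $\GSp_4$ with parameter $\phi_\tau$.
\end{itemize}

\begin{prop}\label{prop:elliptic}
Let $\tau$ be supercuspidal, or let $\tau=\pi_1\times\pi_2$, where $\pi_1\not\cong\pi_2$ are supercuspidal representations of $\GL_2$ with central character $\omega$. If $\tau\boxtimes\omega$ is the theta lift of $\sigma$, then $m(\tau)=\dim\Hom_J(\delta,\sigma)\le1$. If it is not a theta lift, then $m(\tau)=0$.
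\end{prop}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of the Bernstein center attached to $\tau$. By \eqref{matrix}, for any smooth representation $\Pi$, the quotient $\Pi/\mathfrak m\Pi$ is a direct sum of copies of $\tau$. Since $\dim\Wh(\tau)=1$, the space $\Hom_G(\Pi,\tau)$ is dual to $\Wh(\Pi)/\mathfrak m\Wh(\Pi)$. Theorem \ref{thm:wh} therefore gives
$$\Hom_G(W,\tau)\cong\Hom_G(\Theta,\tau)=\Hom_J(\delta\otimes\Sigma,\C),$$
where $\Sigma$ is the largest quotient of $(\Omega\otimes\tau^\vee)_{\mathrm{SL}(E)}$ with central character $\omega^{-1}$. This is the big theta lift of $\tau\boxtimes\omega$, composed with the automorphism $j\mapsto j/\lambda(j)$. That automorphism takes each irreducible representation of $J$ to its contragredient.

In the second case, $\pi_1^\vee\omega\cong\pi_1\not\cong\pi_2$. So in both cases (T2) shows that all irreducible quotients of $\Sigma$ are supercuspidal. As $\Sigma$ has finite length and a central character, it is a direct sum of supercuspidal representations. By (T1), it is zero or equal to $\sigma^\vee$. We conclude by Proposition \ref{prop:unique}(1).
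\end{proof}

\begin{thm}\label{thm:one}
We have $m(\tau)\le1$ for every irreducible $\tau$.
\end{thm}

\begin{proof}
A nonzero map $W\to\tau$ is surjective, and it remains so after taking twisted Jacquet modules. We distinguish cases according to the cuspidal support of $\tau$. If $\tau$ is supercuspidal, Proposition \ref{prop:elliptic} applies.

\textbf{Case 1: the cuspidal support contains a character of $\GL_1$.}
Cuspidal representations of groups of different sizes are never linked, so $\tau_V\ne0$. Choose an irreducible $\GL(E')$-quotient $\rho$ of $\tau_V$. By Proposition \ref{prop:mir}(1) and Frobenius reciprocity,
$$\Hom_G(W,\tau)\hookrightarrow\Hom_{\GL(E')}(W_V,\rho)=\Hom_{\GL_2}(M\nu^{c'}\otimes\Sigma,\C)$$
for some $c'$. Here $\Sigma$ is the largest quotient of $(\rho^\vee)_{V'}$ whose central character for $\GL_2$ is inverse to that of $M\nu^{c'}$. The factor $\GL_1$ of the Levi subgroup $\GL_2\times\GL_1$ then also acts on $\Sigma$ by a character.

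Suppose that $\Sigma\neq0$. For irreducible $\pi$ and a fixed character $\chi$, the socle of $\pi\times\chi$ is irreducible and determines $\pi$ (\cite{Min09, LM16}). Hence $\Sigma$ has irreducible cosocle. If this cosocle is supercuspidal, then $\Sigma$ is irreducible, and Proposition \ref{prop:unique}(2) gives the bound.

Otherwise, we claim that $\Sigma$ is a quotient of a principal series. The Bernstein center of $\GL_2\times\GL_1$ acts through the algebra generated by those of $\GL_3$ and $\GL_1$. This is because the symmetric functions of $x_1,x_2$ are generated by those of $x_1,x_2,x_3$ together with $x_3^{\pm1}$. So the Bernstein center of $\GL_2$ acts on $\Sigma$ by scalars. If the corresponding principal series is irreducible, then $\Sigma$ is semisimple by \eqref{matrix}, hence equal to it. If it is reducible, the two exponents are distinct, so $x_1$ and $x_2$ act semisimply on the $\CH$-module of $\Sigma$. An eigenvector with nonzero image in the cosocle generates this module. This proves the claim.

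Thus $\Sigma^\vee$ embeds in a principal series. By Proposition \ref{prop:mir}(4) and Frobenius reciprocity, $\dim\Hom_{\GL_2}(M\nu^{c'},\Sigma^\vee)\le1$.

\textbf{Case 2: $\tau\hookrightarrow\pi_1\times\pi_2$ with $\pi_1,\pi_2$ supercuspidal on $\GL_2$.}
We have $\Hom_G(W,\tau)\hookrightarrow\Hom_{\GL_2}(W^{(2)},\pi_1)$. If the central character of $\pi_1$ is not $\omega$, then Proposition \ref{prop:mir}(2) embeds the latter space in $\Hom(\Gamma_2,\pi_1)$, which has dimension one. Otherwise both $\pi_i$ have central character $\omega$, and $\tau=\pi_1\times\pi_2$. If $\pi_1\not\cong\pi_2$, Proposition \ref{prop:elliptic} applies.

It remains to treat $\tau=\pi\times\pi$. Normalize $\CH$ so that $\pi\boxtimes\pi$ corresponds to $x_1=x_2=1$. Since $W$ has a central character, $x_1x_2$ acts semisimply on its $\CH$-module. Let $\mathsf M$ be the summand on which $x_1x_2=1$, and put $t=x_1-1$. Then $m(\tau)=\dim\mathsf M/t\mathsf M$.

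The block of $\pi$ is the category of $\C[x_1^{\pm1}]$-modules. On it, the Whittaker functor is the forgetful functor, and the component of $\Gamma_2$ is free of rank one (\cite{BH03}). Hence $\mathsf M$ is a direct summand of the component of $W^{(2)}$ in this block. We localize at the prime $(t)$. The component of $W'$ is then killed by $t$, because $W'$ has central character $\omega$. So Proposition \ref{prop:mir}(2) shows that $t\mathsf M$ embeds in a free module of rank one. In particular, $\ker t^2=\ker t$ on $\mathsf M$.

On the other hand, $x_1+x_2-2=t^2/x_1$ on $\mathsf M$. So $\ker t^2$ is a module over $\CH/\mathfrak m\CH\cong M_2(\C)$, in which $t$ is a nonzero nilpotent element. Hence $\ker t=t\ker t^2=t\ker t=0$. Therefore $\mathsf M\cong t\mathsf M$ is an ideal of a discrete valuation ring, and $\dim\mathsf M/t\mathsf M\le1$.

This completes the proof of Theorem \ref{thm:one}.
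\end{proof}

\begin{thm}\label{thm:cusp}
Theorem \ref{main}(3) holds.
\end{thm}

\begin{proof}
The first assertion is contained in Proposition \ref{prop:elliptic}. Let $\omega=1$. By (T3), we may assume that $\phi_\tau$ is symplectic. Then $\sigma$ is the only member of the $L$-packet of split $\SO_5$ with parameter $\phi_\tau$; see \cite{CG15} for the endoscopic characterization of these packets. The representation $\delta$ of $\mathrm{PGL}_4=\mathrm{PGSO}_6$ restricts to split $\SO_6$ as the multiplicity-free sum of the $L$-packet with parameter $\wedge^2\phi_\delta$. Both parameters have trivial determinant. By \cite{Wal12}, the total multiplicity of this pair of packets on the split groups is $1$ if $\epsilon(\frac12,\wedge^2\phi_\delta\otimes\phi_\tau)=1$, and is $0$ otherwise. This total multiplicity is $\dim\Hom_J(\delta,\sigma)=m(\tau)$.
\end{proof}

\begin{thebibliography}{AGRS10}

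\bibitem[AGRS10]{AGRS10} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann, Multiplicity one theorems. {\it Ann. of Math.} \textbf{172} (2010).

\bibitem[BZ76]{BZ76} I. N. Bernstein and A. V. Zelevinsky, Representations of the group $\GL(n,F)$, where $F$ is a local non-Archimedean field. {\it Russian Math. Surveys} \textbf{31} (1976).

\bibitem[BZ77]{BZ77} I. N. Bernstein and A. V. Zelevinsky, Induced representations of reductive $p$-adic groups I. {\it Ann. Sci. \'Ec. Norm. Sup.} \textbf{10} (1977).

\bibitem[BH03]{BH03} C. Bushnell and G. Henniart, Generalized Whittaker models and the Bernstein center. {\it Amer. J. Math.} \textbf{125} (2003).

\bibitem[BK99]{BK99} C. Bushnell and P. Kutzko, Semisimple types in $\GL_n$. {\it Compositio Math.} \textbf{119} (1999).

\bibitem[CG15]{CG15} P.-S. Chan and W. T. Gan, The local Langlands conjecture for $\GSp(4)$ III: character identities. {\it J. Number Theory} \textbf{146} (2015).

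\bibitem[GT10]{GT10} W. T. Gan and S. Takeda, On Shalika periods and a theorem of Jacquet--Martin. {\it Amer. J. Math.} \textbf{132} (2010).

\bibitem[GT11a]{GT11a} W. T. Gan and S. Takeda, The local Langlands conjecture for $\GSp(4)$. {\it Ann. of Math.} \textbf{173} (2011).

\bibitem[GT11b]{GT11b} W. T. Gan and S. Takeda, Theta correspondences for $\GSp(4)$. {\it Represent. Theory} \textbf{15} (2011).

\bibitem[GK75]{GK75} I. M. Gelfand and D. Kazhdan, Representations of the group $\GL(n,K)$ where $K$ is a local field. In {\it Lie groups and their representations}, Halsted, 1975.

\bibitem[HR90]{HR90} M. Heumos and S. Rallis, Symplectic-Whittaker models for $\GL_n$. {\it Pacific J. Math.} \textbf{146} (1990).

\bibitem[II10]{II10} A. Ichino and T. Ikeda, On the periods of automorphic forms on special orthogonal groups and the Gross--Prasad conjecture. {\it Geom. Funct. Anal.} \textbf{19} (2010).

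\bibitem[LM16]{LM16} E. Lapid and A. M\'inguez, On parabolic induction on inner forms of the general linear group over a non-archimedean local field. {\it Selecta Math.} \textbf{22} (2016).

\bibitem[Min09]{Min09} A. M\'inguez, Sur l'irr\'eductibilit\'e d'une induite parabolique. {\it J. Reine Angew. Math.} \textbf{629} (2009).

\bibitem[NNS26]{NNS26} S. Nadimpalli, P. Narayanan and M. Sheth, Twisted Jacquet modules of Speh representations of $\GL_2(D)$: the cubic case. Preprint, 2026. arXiv:2612.21050.

\bibitem[NS23]{NS23} S. Nadimpalli and M. Sheth, Twisted Jacquet modules: a conjecture of D. Prasad. arXiv:2310.00735.

\bibitem[Pra01]{Pra01} D. Prasad, The space of degenerate Whittaker models for $\GL(4)$ over $p$-adic fields. In {\it Cohomology of arithmetic groups, $L$-functions and automorphic forms}, Tata Inst. Fund. Res., 2001.

\bibitem[Pra25]{Pra25} D. Prasad, Some questions about representations of $p$-adic groups. Preprint, 2025. arXiv:2511.06438.

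\bibitem[Rob96]{Rob96} B. Roberts, The theta correspondence for similitudes. {\it Israel J. Math.} \textbf{94} (1996).

\bibitem[Roc02]{Roc02} A. Roche, Parabolic induction and the Bernstein decomposition. {\it Compositio Math.} \textbf{134} (2002).

\bibitem[SV17]{SV17} Y. Sakellaridis and A. Venkatesh, Periods and harmonic analysis on spherical varieties. {\it Ast\'erisque} \textbf{396} (2017).

\bibitem[Wal03]{Wal03} J.-L. Waldspurger, La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra). {\it J. Inst. Math. Jussieu} \textbf{2} (2003).

\bibitem[Wal12]{Wal12} J.-L. Waldspurger, La conjecture locale de Gross--Prasad pour les repr\'esentations temp\'er\'ees des groupes sp\'eciaux orthogonaux. {\it Ast\'erisque} \textbf{347} (2012).

\bibitem[Zel80]{Zel80} A. V. Zelevinsky, Induced representations of reductive $p$-adic groups II. {\it Ann. Sci. \'Ec. Norm. Sup.} \textbf{13} (1980).

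\end{thebibliography}
\end{document}
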